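\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ReN}{Re}
\DeclareMathOperator{\ImN}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title[Real finite-gap solutions to the sine-Gordon equation]
{Real finite-gap solutions to the sine-Gordon equation on arbitrary spectral curves:
Classification and sharp gradient bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All real finite-gap solutions to the sine-Gordon equation are expressed through the
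function $\wp_{1,2g-1}$ with explicit shifts. The spectral curve may have any genus and
multiple non-zero branch points of any order. The components and orbits of every real level set are
found, together with the exact range of $\phi_x$ on each component. The sharp bound for the
derivative of a solution in an arbitrary space-time direction is obtained in terms of the
branch points. It is elementary for half of the directions, and is given by an elliptic
integral of the second kind for the other half. The results are illustrated in genera one and two.
\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of the sine-Gordon equation
\begin{equation}\label{SG}
\phi_{xt}=4\sin\phi .
\end{equation}
In the laboratory coordinates $X=2(x+t)$, $T=2(x-t)$ it reads $\phi_{TT}-\phi_{XX}+\sin\phi=0$.

Complex finite-gap solutions, associated with hyperelliptic curves, go back to \cite{KK}.
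For non-singular curves the real ones were singled out in \cite{Che}, and located in the Jacobian
variety in \cite{DN,EF}. They fill $2^m$ tori, where $2m$ is the number of negative branch
points. In \cite{GN}, these tori were described by means of convex sets of polynomials.

In \cite{Ber}, which is our starting point, the solutions are written in terms of $\wp_{1,2g-1}$.
Reality is derived there from the identity $|\wp_{1,2g-1}(\bm K+\imath s)|^2=\lambda_{4g}$,
$s\in\Real^g$, where $\bm K$ is a half-period and the non-zero branch points are distinct and
non-real. The identity is verified for $g\leqslant3$ and stated for higher genera.
Degenerate curves of arbitrary genus are left for later study.

Singular curves carry kinks, breathers, and their analogues on finite-gap backgrounds.
Homoclinic orbits attached to double points were constructed in \cite{EFM}, and a recent treatment
of elliptic backgrounds is \cite{SF}. In related settings, nodal curves are studied in \cite{Izo},
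complex singular fibers of the Mumford system in \cite{Fit}, and isospectral sets of the elliptic
sinh-Gordon equation in \cite{HKS,KPS}.

The size of a finite-gap solution is hard to read from an explicit formula. For the focusing nonlinear
Schr\"odinger equation the maximal amplitude was found in \cite{BT}. For \eqref{SG}, the strongest
result known to us is due to Wright \cite{Wr}: if the non-zero branch points $e_j$ are distinct, then
\begin{equation}\label{Wright}
|\phi_x|\leqslant 2\sum_j\ReN\sqrt{-e_j},
\end{equation}
and some solution attains the bound. This concerns a characteristic direction, and does not
distinguish between the $2^m$ tori.

The present paper goes beyond these results in two ways. First, the reality problem is solved
without any assumption on the multiplicities of the $e_j$. After the finite-gap system is recalled in
Section~3, we count the components of each real level set, determine its orbits, and express all real
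solutions through $\wp_{1,2g-1}$, see Theorems~\ref{T:Comp}--\ref{T:Sol} in Section~4.
For non-singular curves this classification is the known one.

Second, in Section~5 we find the exact range of $\phi_x$ on each component (Theorem~\ref{T:Range}),
and the sharp bound for the derivative in every direction (Theorem~\ref{T:Dir}). The latter contains
\eqref{Wright} as a limiting case and gives both $\max|\phi_X|$ and $\max|\phi_T|$.
To our knowledge, these two theorems are new for non-singular curves as well.
Examples occupy Sections~6 and~7. The sinh-Gordon equation is not considered.

\section{Preliminaries}

\subsection{Spectral curves}
Let $\mathcal V$ be the curve
\begin{equation}\label{Curve}
y^2=zP(z),\qquad P(z)=z^{2g}+\lambda_2z^{2g-1}+\dots+\lambda_{4g}=\prod_{j=1}^{2g}(z-e_j),
\quad \lambda_{4g}\neq0 .
\end{equation}
Roots are always listed with multiplicity. We call $P$ \emph{admissible} if it is real and positive
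on $[0,\infty)$. In this case we put
$$k_j=\sqrt{-e_j},\qquad \ReN k_j>0 .$$
Throughout, $\delta=(-1)^{g-1}$, and $f^*(z)=\overline{f(\bar z)}$ for a polynomial $f$.

\subsection{Sigma function and Jacobi inversion problem}\label{ss:Sigma}
Let the $e_j$ be distinct. The Abel map $\mathcal A$ has its basepoint at infinity and is built from
$\rmd u_{2n-1}=z^{g-n}\rmd z/(-2y)$, $n=1,\dots,g$. Let $\sigma$ be the sigma function of $\mathcal V$, and
$\wp_{i,j}=-\partial_{u_i}\partial_{u_j}\log\sigma$. If $u$ is the Abel image of $g$ finite points
$(z_i,y_i)$, no two of which are in involution, then (see \cite{BEL}, \cite[Sect.\,2]{Ber})
\begin{equation}\label{JIP}
\prod_{i=1}^g(z-z_i)=z^g-\sum_{n=1}^g z^{g-n}\wp_{1,2n-1}(u).
\end{equation}

The function $\sigma$ is holomorphic in $(u,\lambda)$ off the discriminant. Its Taylor coefficients in $u$
are polynomials in $\lambda$, and the part of lowest weight is a non-zero polynomial independent of
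$\lambda$, see \cite{Nak}. In suitable linear coordinates, any point of the discriminant is the center of a
polydisc whose distinguished boundary misses the discriminant. By the maximum principle, the Taylor series
converges locally uniformly for all $(u,\lambda)$. This defines $\sigma\not\equiv0$, and so the meromorphic
functions $\wp_{i,j}$, for singular curves.

\subsection{Elliptic functions}\label{ss:Ell}
For $0<b<1$ we use the Jacobi functions $\sn$, $\cn$, $\dn$, $\Theta$, $Z=\Theta'/\Theta$ of modulus
$b'=\sqrt{1-b^2}$, with quarter-periods $K$, $\imath K'$, see \cite{Akh,WW}. The function $\Theta$ is even,
entire, $2K$-periodic, and positive on $\Real$. It has simple zeros at $\imath K'$ modulo $2K$, $2\imath K'$, and
\begin{equation}\label{ThetaPer}
\Theta(\zeta+2\imath K')=-e^{\pi(K'-\imath\zeta)/K}\Theta(\zeta).
\end{equation}
The difference $Z'-\dn^2$ is a real constant, and $\ImN Z=-\pi/(2K)$ on the line $\ImN\zeta=K'$.
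The function $\dn$ maps the strip $0<\ImN\zeta<K'$, taken modulo $2K$, conformally onto the right half-plane
slit along $[b,1]$. The real axis goes onto the slit.

\section{Finite-gap system}

\subsection{Phase space and flows}
The phase space of \cite{Ber} consists, after normalization, of triples $L=(\gamma,\beta,\alpha)$ of complex
polynomials, where $\gamma$, $\beta$ are monic of degree $g$, and $\alpha=\sum_{n=1}^g a_nz^{g-n}$.
The spectral curve of $L$ is \eqref{Curve} with
$$P=\gamma\beta+z\alpha^2 .$$
The flows $\partial_{s_1},\dots,\partial_{s_g}$ are collected in $D_w=\sum_n w^{g-n}\partial_{s_n}$, where
\begin{equation}\label{Flows}
\begin{split}
D_w\gamma(z)&=2\imath\,\frac{z\alpha(z)\gamma(w)-w\alpha(w)\gamma(z)}{w-z},\\
D_w\beta(z)&=-2\imath\,\frac{z\alpha(z)\beta(w)-w\alpha(w)\beta(z)}{w-z},\\
D_w\alpha(z)&=\imath\,\frac{\gamma(z)\beta(w)-\beta(z)\gamma(w)}{w-z}.
\end{split}
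\end{equation}
The constant $\mathsf b$ of \cite{Ber} is set to $\imath$, which is achieved by a complex rescaling of $z$.

The flows preserve $P$. Let $z_i$ be the zeros of $\gamma$, let $y_i=z_i\alpha(z_i)$, and let $u$ be the Abel
image of the divisor $\mathcal D(L)=\sum_i(z_i,y_i)$. At a generic triple, \eqref{Flows} and Lagrange
interpolation give
\begin{equation}\label{Lin}
D_wz_i=\frac{-2\imath y_i\gamma(w)}{(w-z_i)\gamma'(z_i)},\qquad D_wu_{2n-1}=\imath w^{g-n}.
\end{equation}
Since $(P,u)$ are local coordinates there, the flows commute. By continuity, $u(s)=u(0)+\imath s$ modulo periods
whenever the $e_j$ are distinct.

Choose $r$ with $r^2=P(0)$, and put
$$\gamma(0)=re^{-\imath\phi},\qquad \partial_x=\partial_{s_1},\qquad \partial_t=r^{-1}\partial_{s_g}.$$
From \eqref{Flows} we obtain
\begin{gather}
D_w\phi=2\alpha(w),\qquad \phi_x=2a_1,\qquad \phi_t=2a_g/r,\label{Grad}\\
D_wa_1=\imath\big(\gamma(w)-\beta(w)\big),\qquad
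D_wa_g=\imath\,\frac{\gamma(0)\beta(w)-\beta(0)\gamma(w)}{w}.\label{Hess}
\end{gather}
The first formula of \eqref{Hess} at $w=0$ is \eqref{SG}. By a \emph{finite-gap solution} we mean a function
$\phi$ obtained in this way. A change of the sign of $r$ acts as the symmetry
\begin{equation}\label{Flip}
\phi(x,t)\mapsto\pi+\phi(x,-t).
\end{equation}

\subsection{Reduced triples}
A triple is \emph{reduced} if $\gamma$, $\beta$, $\alpha$ have no common zero. If $L=d\tilde L$ with a monic
polynomial $d$, then $D_wL=d(z)d(w)\tilde D_w\tilde L$. Thus, the greatest common divisor is preserved by the
flows, and $(L,r)$ gives the same solution as $(\tilde L,r/d(0))$.
The next lemma rests on the standard uniqueness of a polynomial Lax matrix of least degree.

\begin{lemma}\label{L:Red}
Let $L(x)$ be the trajectory of a reduced triple over a real interval.
\begin{enumerate}
\item[(a)] If $\phi$ is real on the interval, then $\beta=\gamma^*$ and $\alpha=\alpha^*$.
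\item[(b)] The functions $a_1(x),\dots,a_g(x)$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\phi$ regarded as given, $L$ solves the linear system
\begin{equation}\label{xFlow}
\gamma_x=2\imath z\alpha-\imath\phi_x\gamma,\qquad \beta_x=-2\imath z\alpha+\imath\phi_x\beta,\qquad
\alpha_x=\imath(\gamma-\beta).
\end{equation}
Take any non-zero solution which is polynomial in $z$, and call $n=\max(\deg\gamma,\deg\beta)$ its degree.
The first equation gives $\deg\alpha<n$. By the third, $\gamma$ and $\beta$ have the same coefficient of $z^n$,
and by the sum of the first two this coefficient is constant. Division with remainder now shows that all
polynomial solutions are $\Complex[z]$-multiples of one solution of least degree. Since $L$ is reduced, it is
that solution.

If $\phi$ is real, then $(\beta^*,\gamma^*,\alpha^*)$ is also a monic solution of degree $g$. This proves (a).

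Let $L^{(n)}$ be the polynomial part of $z^{n-1-g}L$, $1\leqslant n\leqslant g$. It is monic of degree $n-1$, and
satisfies \eqref{xFlow} with the additional terms $2\imath a_n$, $-2\imath a_n$, $0$ on the right. If
$\sum c_na_n\equiv0$, then $\sum c_nL^{(n)}$ is a solution of degree less than $g$. Hence it vanishes, and all $c_n=0$.
\end{proof}

\subsection{Real level sets}
By Lemma~\ref{L:Red}, every real finite-gap solution comes from a reduced point of a set
$$\M_P=\{(\gamma,\alpha)\mid \alpha=\alpha^*,\ \gamma\gamma^*+z\alpha^2=P\}.$$
Here $P$ is real and non-negative on $[0,\infty)$. A positive root of $P$ is a common zero of $\gamma$, $\gamma^*$,
$\alpha$ at all points of $\M_P$, and can be divided out. In view of \eqref{Flip},
\emph{we assume from now on that $P$ is admissible and $r>0$}. Then $r=\prod k_j$.

The set $\M_P$ is compact, since $|\gamma|^2\leqslant P$ and $z\alpha^2\leqslant P$ for $z>0$. The flows preserve it,
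and so define an action of $\Real^g$. Every point gives a real analytic solution on the whole plane.
If $\M_P^{\red}$ denotes the set of reduced points, then
\begin{equation}\label{Strata}
\M_P=\bigsqcup_d\, d\cdot\M^{\red}_{P/d^2},
\end{equation}
where $d$ runs over the real monic polynomials such that $d^2$ divides $P$.

\subsection{Symmetric points}
A point of $\M_P$ is called \emph{symmetric} if $\gamma$ is real. By \eqref{Hess}, these are the points where all
flows annihilate $a_1$. They are also the points where all flows annihilate $a_g$, because $\gamma$ and $\gamma^*$
are monic. At such a point define the real monic polynomial
\begin{equation}\label{Q}
Q(k)=(-1)^g\big(\gamma(-k^2)-k\alpha(-k^2)\big)=\prod_{j=1}^{2g}(k+\kappa_j).
\end{equation}
The equation of $\M_P$ becomes $Q(k)Q(-k)=P(-k^2)$. Therefore, the symmetric points $L_\kappa$ correspond to the
unordered collections $\kappa_j=\pm k_j$ which are invariant under conjugation. This factorization is used in \cite{Wr}.
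From \eqref{Q} and \eqref{Grad} we find at $L_\kappa$
\begin{gather}
\phi_x=2\sum_j\kappa_j,\qquad
\delta\phi_t=2\sgn\Big(\prod_j\kappa_j\Big)\sum_j\kappa_j^{-1},\label{SymVal}\\
2\delta k\,\alpha(-k^2)=Q(k)-Q(-k).\label{SymAlpha}
\end{gather}
The point $L_\kappa$ is reduced if and only if $Q(k)$ and $Q(-k)$ are coprime, that is, equal roots $e_j$ receive
equal $\kappa_j$.

\section{Reality conditions}

\subsection{Connected components}
Let $I_1,\dots,I_m$ be the components of the open set $\{z<0\mid P(z)<0\}$, numbered from left to right.
Neighboring intervals may share an endpoint. On $I_i$ we have $z\alpha^2\leqslant P<0$, so
$\varepsilon_i=\delta\sgn\alpha|_{I_i}$ is well defined. We call $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$ the
\emph{type} of a point, cf.\ \cite{GN}. The points of type $\varepsilon$ form an open and closed subset
$\M_{P,\varepsilon}$ of $\M_P$.

\begin{theo}\label{T:Comp}
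For every admissible $P$, the set $\M_P$ has exactly $2^m$ connected components, namely the sets $\M_{P,\varepsilon}$.
\end{theo}
\begin{proof}
If $k>0$ and $-k^2\in I_i$, then $Q(k)$ and $Q(-k)$ have opposite signs. By \eqref{SymAlpha}, the type of $L_\kappa$ is
\begin{equation}\label{Type}
\varepsilon_i=\sgn Q(k)=\prod_{e_j\in\Real,\ e_j<-k^2}\sgn\kappa_j .
\end{equation}
The left end of each $I_i$ is a root, and so all types occur.

The image $\mathcal C_\varepsilon$ of $\M_{P,\varepsilon}$ under $(\gamma,\alpha)\mapsto\alpha$ consists of the $\alpha$ of
type $\varepsilon$ with $P-z\alpha^2\geqslant0$ on $\Real$. These conditions read
$$|\alpha|\leqslant\sqrt{P/z}\ \text{ on }(0,\infty),\qquad
\delta\varepsilon_i\alpha\geqslant\sqrt{P/z}\ \text{ on }I_i .$$
Thus $\mathcal C_\varepsilon$ is convex, as in \cite{GN}. The fiber over $\alpha$ consists of all factorizations
$P-z\alpha^2=\gamma\gamma^*$. Every path in $\mathcal C_\varepsilon$ lifts from any initial point. Indeed, the $g$ zeros of
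$P-z\alpha^2$ in the closed upper half-plane, the real ones taken with half their multiplicity, can be labeled
continuously along the path. We obtain the zeros of $\gamma$ by conjugating those with labels in a fixed set.

Let $\alpha^\circ$ maximize $a_1$ on $\mathcal C_\varepsilon$. Every point over $\alpha^\circ$ maximizes $a_1$ on its orbit,
and so is symmetric. Then $\gamma^2=P-z(\alpha^\circ)^2$, and the fiber is a single point
$L^\circ=(\gamma^\circ,\alpha^\circ)$. Lifting segments which end at $\alpha^\circ$, we join every point of
$\M_{P,\varepsilon}$ to $L^\circ$.
\end{proof}

Note that all zeros of $\gamma^\circ$ are real. Otherwise, conjugating one of them would give a second point of the fiber.

\subsection{Orbits}
By \eqref{Strata}, it suffices to describe the orbits in $\M_P^{\red}$. Let $\mu$ be the number of components of the closed set
$$N=\{z<0\mid P(z)\leqslant0\}.$$
At a reduced point $\alpha$ has no zeros on $N$, since $|\gamma|^2=P\leqslant0$ at such a zero.
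Let $p$ be the number of distinct negative roots of $P$, and $q$ the number of distinct roots in the upper half-plane.

\begin{theo}\label{T:Orb}
The set $\M_P^{\red}$ consists of exactly $2^\mu$ orbits of $\Real^g$, which are distinguished by the signs of $\alpha$ on
the components of $N$. Each orbit is diffeomorphic to
$$(\Real/\Integer)^l\times\Real^{g-l},\qquad l=p+q-\mu,$$
and contains exactly $2^l$ symmetric points.
\end{theo}
\begin{proof}
(I) \emph{The orbits are the components of $\M_P^{\red}$.} The differential of $L\mapsto P$ is
$\beta\dot\gamma+\gamma\dot\beta+2z\alpha\dot\alpha$, where the dotted polynomials have degree less than $g$.
At a reduced point choose a constant $c$ such that $\beta+cz\alpha$ is coprime to $\gamma$. Taking
$\dot\alpha=c\dot\gamma/2$, we obtain all polynomials of degree less than $2g$. The differential on real triples has this
map as its complexification. Hence $\M_P^{\red}$ is a manifold of dimension $g$.

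If $\sum c_n\partial_{s_n}$ vanishes at a reduced point, it vanishes along the $x$-trajectory. Then $\sum c_na_n\equiv0$ by
\eqref{Grad}, and all $c_n=0$ by Lemma~\ref{L:Red}. So each orbit is open. It is therefore a component, and has the form
$\Real^g/\Lambda$ with a discrete subgroup $\Lambda$.

(II) \emph{There are at most $2^\mu$ components if all real roots of $P$ are simple.} Here $\mu=m$, and a point can fail to
be reduced only if $\alpha(e)=0$ at a non-real multiple root $e$. If there are no such roots, Theorem~\ref{T:Comp} applies.
Otherwise $g\geqslant2$. Take a reduced point, and the point $L^\circ$ of the same type. We have $\alpha^\circ(e)\ne0$, since
$P(e)=0$ and $\gamma^\circ(e)\neq0$. The real linear form $\alpha\mapsto\ImN\big(\alpha(e)/\alpha^\circ(e)\big)$ cannot vanish
on both $1$ and $z$. By Lemma~\ref{L:Red}(b) and analyticity, we can move our point along the $x$-flow so that this form is
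non-zero for each $e$. Then $\alpha(e)\ne0$ on the whole segment from $\alpha$ to $\alpha^\circ$. Its lift joins the point to
$L^\circ$ within $\M_P^{\red}$.

(III) \emph{There are at most $2^\mu$ components in general.} We use induction on $g$ and a B\"acklund transformation.
For $g=0$ the level set is a point. Let $P=(z-e)^2\tilde P$ with $e=-c^2$, $c>0$. For an angle $\theta$ write
$\exp(-\imath\theta)\gamma=A+\imath B$ with real polynomials $A$, $B$, and put $H(k)=B(-k^2)+k\alpha(-k^2)$.
The equation of $\M_P$ becomes
$$P(-k^2)=A(-k^2)^2+H(k)H(-k).$$
Hence, with the same $\theta$ on both sides, the formulas
$$A=(z-e)\tilde A,\qquad H=-(k-c)^2\tilde H$$
define a continuous map $(\tilde L,\theta)\mapsto L$ from $\M_{\tilde P}\times S^1$ to $\M_P$. The sign keeps $\gamma$ monic.
A point $z=-k^2$ is a common zero of $L$ exactly when $A(z)=H(k)=H(-k)=0$. So $L$ is reduced if and only if $\tilde L$ is reduced and
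\begin{equation}\label{Open}
\tilde H(-c)=\ImN\big(\exp(-\imath\theta)\tilde\gamma(e)\big)-c\,\tilde\alpha(e)\neq0 .
\end{equation}

Every reduced $L$ arises in this way. Indeed, $|\gamma(e)|=c|\alpha(e)|\ne0$, and we can choose $\theta$ with
$\exp(-\imath\theta)\gamma(e)=-\imath c\alpha(e)$. Then $A(e)=0$ and $H(-c)\neq0$. Since $P-A^2$ vanishes at $e$ to at least
second order, $(k-c)^2$ divides $H$.

Now use $|\tilde\gamma(e)|^2-c^2\tilde\alpha(e)^2=\tilde P(e)$. If $\tilde P(e)\leqslant0$, then for each reduced $\tilde L$
condition \eqref{Open} removes at most one point from $S^1$. If $\tilde P(e)>0$, each of the inequalities $\pm\tilde H(-c)>0$
defines a non-empty arc. An open subset of a product is connected if the base is connected and all fibers are non-empty and
connected. Thus, the number of components does not grow in the first case, and at most doubles in the second.
The set $N$ is unchanged in the first case, and acquires the isolated point $e$ in the second. This completes the induction.

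(IV) \emph{Counting symmetric points.} There are $2^{p+q}$ reduced symmetric points. Let $e_i$ be the left end of a component
of $N$. For $k$ slightly greater than $k_i$, the values $Q(k)$ and $Q(-k)$ have the same sign. At $k=k_i$ only $Q(-k)$ vanishes
if $\kappa_i>0$, and only $Q(k)$ vanishes if $\kappa_i<0$. By \eqref{SymAlpha},
\begin{equation}\label{OrbSign}
\delta\sgn\alpha(e_i)=\sgn\kappa_i\prod_{e_j\in\Real,\ e_j<e_i}\sgn\kappa_j .
\end{equation}
These relations are triangular in the signs at the $\mu$ left ends. So every collection of signs of $\alpha$ on $N$ is realized
by exactly $2^l$ symmetric points. Together with (III), this shows that each collection corresponds to exactly one orbit.

Finally, the involution $\gamma\mapsto\gamma^*$ reverses all flows \eqref{Flows}. If a symmetric point is taken as the origin of
$\Real^g/\Lambda$, the involution acts as $s\mapsto-s$. It has $2^{\operatorname{rank}\Lambda}$ fixed points, whence
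$\operatorname{rank}\Lambda=l$.
\end{proof}

\begin{cor}\label{C:Tori}
The orbits in $\M_P^{\red}$ are $g$-dimensional tori if and only if every multiple root $e$ of $P$ is real with $P''(e)<0$.
\end{cor}
\begin{proof}
The non-real roots have total multiplicity at least $2q$, with equality when they are simple. A component of $N$ with $p_i$
distinct roots has total multiplicity at least $2(p_i-1)$. Equality means that it is an interval with simple ends and double
interior roots. Summing up, we obtain the condition for $l=g$.
\end{proof}

\subsection{Reality conditions summarized}
Let $L_\kappa$ be reduced. Then $\gamma$ and $z\alpha$ are coprime, and so $y_i\ne0$ at all points of $\mathcal D(L_\kappa)$.
Hence the vector
$$\bm C_\kappa=\mathcal A\big(\mathcal D(L_\kappa)\big)$$
is defined for singular curves too. Any paths which avoid the zeros of $zP$ may be used.
Let $\bm e_1,\dots,\bm e_g$ be the standard basis of $\Real^g$.

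\begin{theo}\label{T:Sol}
Let $P$ be admissible, $L_\kappa$ a reduced symmetric point, and $s\in\Real^g$. Then
\begin{equation}\label{Sol}
\phi(x,t)=\imath\log\Big({-}\lambda_{4g}^{-1/2}\,\wp_{1,2g-1}
\big(\bm C_\kappa+\imath(s+x\bm e_1+\lambda_{4g}^{-1/2}t\,\bm e_g)\big)\Big)
\end{equation}
is a real-valued analytic solution to \eqref{SG} on $\Real^2$. Up to \eqref{Flip}, every non-constant real finite-gap solution
has this form. For a given $P$, it suffices to take one $\kappa$ for each of the $2^\mu$ collections of signs \eqref{OrbSign}.
\end{theo}
\begin{proof}
Let $\gamma(z;s)$ be obtained from $L_\kappa$ by the flows. If the $e_j$ are distinct, then \eqref{JIP} and \eqref{Lin} give
$$\sigma^2\,\gamma(0;s)=\sigma\,\partial_{u_1}\partial_{u_{2g-1}}\sigma-\partial_{u_1}\sigma\,\partial_{u_{2g-1}}\sigma
\qquad\text{at } u=\bm C_\kappa+\imath s .$$
In general, approximate $Q$ by real monic polynomials for which $P$ has simple roots. The initial point, its flows, the vector
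$\bm C_\kappa$, and $\sigma$ depend continuously on $Q$, see subsection~\ref{ss:Sigma}. So the identity persists.
Its left side is analytic in $s$, and $\sigma\not\equiv0$. Therefore, $\wp_{1,2g-1}$ is holomorphic near
$\bm C_\kappa+\imath\Real^g$, and equals $-\gamma(0;s)$ there. Thus, \eqref{Sol} gives the solutions which come from the orbit of
$L_\kappa$. By Lemma~\ref{L:Red}(a) and Theorem~\ref{T:Orb}, every real solution comes from such an orbit.
The case $g=0$ gives constants.
\end{proof}

\begin{rem}
Let the $e_j$ be distinct. The function $y-z\alpha$ has zeros $2\mathcal D(L_\kappa)+(0,0)$, so $\bm C_\kappa$ is a
quarter-period, and \eqref{Q} is a case of Zarhin's halving formula \cite{Zar}. If no root is real, $\M_P$ is a single orbit.
It contains the points with $\alpha=0$, where $\gamma$ has one root from each conjugate pair. One of them has the Abel image
$\bm K$ of \cite{Ber}. This gives $|\wp_{1,2g-1}(\bm K+\imath s)|^2=\lambda_{4g}$ in all genera.
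\end{rem}

\section{Sharp bounds for the gradient}

By \eqref{Grad}, $\phi_x$ and $\phi_t$ are functions on $\M_P$. A maximum over $\M_P$ is thus a bound valid at all $(x,t)$ for
all solutions from $\M_P$, and one of these solutions attains it.

\subsection{Characteristic direction}
Let $-c_i^2$, $c_i>0$, be the left end of $I_i$. If $m=0$, the terms with $c_1$ below are omitted.

\begin{theo}\label{T:Range}
The values of $\phi_x$ on $\M_{P,\varepsilon}$ fill exactly the interval
\begin{equation}\label{Range}
\big|\tfrac12\phi_x-\varepsilon_1c_1\big|\leqslant
\sum_{j=1}^{2g}k_j-c_1-2\sum_{i\geqslant2,\ \varepsilon_i\neq\varepsilon_{i-1}}c_i .
\end{equation}
\end{theo}
\begin{proof}
The maximum is attained at a symmetric point, where $\frac12\phi_x=\sum\kappa_j$. Let the $i$-th block consist of the real
roots between $I_{i-1}$ and $I_i$, or to the left of $I_1$ if $i=1$. The least $k_j$ in this block is $c_i$. By \eqref{Type}, the
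type prescribes only the product of $\sgn\kappa_j$ over each block. This product equals $\varepsilon_{i-1}\varepsilon_i$, where
$\varepsilon_0=1$. So the best choice is $\kappa_j=k_j$, except for a single $\kappa_j=-c_i$ in each block with negative product.
This gives the upper end of \eqref{Range}. The map $\alpha\mapsto-\alpha$ changes $\varepsilon$ to $-\varepsilon$ and gives the
lower end. Intermediate values are attained by Theorem~\ref{T:Comp}.
\end{proof}

\subsection{An elliptic integral}
For $0\leqslant b\leqslant1$ and $\ReN\nu\geqslant0$ define
\begin{equation}\label{hDef}
h_b(\nu)=\ReN\int_0^\nu\sqrt{\frac{\tau^2-b^2}{\tau^2-1}}\,\rmd\tau ,
\end{equation}
with the principal branch of the root off the slit $[b,1]$. The root is imaginary on both edges of the slit. Hence $h_b$ is
single-valued, and extends to the slit with the constant value $h_b(1)\geqslant0$. It is jointly continuous in $(b,\nu)$, vanishes
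on the imaginary axis, and increases on $[1,\infty)$. If $\nu=\frac12(k+k^{-1})$ with $\ReN k>0$, then
\begin{equation}\label{hEnds}
h_1(\nu)=\tfrac12\ReN(k+k^{-1}),\qquad h_0(\nu)=\tfrac12|\ReN(k-k^{-1})| .
\end{equation}
For $0<b<1$ let $\omega_b$ be the harmonic measure of the slit in the right half-plane. Thus
$\omega_b(\dn\zeta)=1-|\ImN\zeta|/K'$ for $|\ImN\zeta|<K'$. Put $\psi_b=h_b-h_b(1)\,\omega_b$.

\begin{lemma}\label{L:h}
For $0<b<1$ we have $\psi_b\geqslant0$, $\partial_bh_b=bK'\omega_b$, and
\begin{equation}\label{psiZ}
\ImN\Big(Z(\zeta)+\frac{\pi\zeta}{2KK'}\Big)=\sgn(\ImN\zeta)\,\psi_b(\dn\zeta),\qquad |\ImN\zeta|<K'.
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi_b$ is harmonic in the slit half-plane and vanishes on its boundary. It equals $\ReN\nu+O(1)$, and so is
bounded below. By the Phragm\'en--Lindel\"of principle, $\psi_b\geqslant0$.

Substitute $\tau=\dn\zeta$, $0<\ImN\zeta<K'$. The differential in \eqref{hDef} becomes $-\imath(\dn^2\zeta-b^2)\rmd\zeta$, and its
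derivative in $b$ at fixed $\tau$ becomes $\imath b\,\rmd\zeta$. The latter gives $\partial_bh_b$ off the slit.
On the slit, differentiate $h_b(1)=\int_0^b\sqrt{(b^2-\tau^2)/(1-\tau^2)}\,\rmd\tau$ to obtain $bK'$.
The former shows that the two sides of \eqref{psiZ} differ by an affine function of $\ImN\zeta$ in the strip.
Both sides vanish on its boundary lines, so they coincide. Both are odd in $\zeta$.
\end{proof}

The integral \eqref{hDef} enters through the Pell-type equation
\begin{equation}\label{Pell}
\big((z-1)^2+4b^2z\big)R^2+z\alpha^2=P,\qquad R(0)=\delta r,
\end{equation}
for real polynomials $R$, $\alpha$, where $R$ is monic of degree $g-1$ and $\deg\alpha<g$. We solve it by elliptic functions,
following the classical method for Zolotarev polynomials \cite{Akh}.

\begin{lemma}\label{L:Pell}
Let $0<b<1$, and let none of the numbers $\nu_j=\frac12(k_j+k_j^{-1})$ lie in $[b,1]$. Write $\omega_j=\omega_b(\nu_j)$,
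$\psi_j=\psi_b(\nu_j)$. Consider signs $\eta_j=\pm1$ such that the collection of pairs $(e_j,\eta_j)$ is invariant under
conjugation, and
\begin{equation}\label{Abel}
\sum_j\eta_j(1-\omega_j)\in2g-2+4\Integer,\qquad \prod_j\eta_j=\sgn P(-1).
\end{equation}
For every solution of \eqref{Pell} there are such signs with
\begin{equation}\label{PellVal}
\tfrac12(a_1-\delta a_g/r)=\sum_j\eta_j\psi_j .
\end{equation}
Conversely, for any such signs there is a solution of \eqref{Pell} which satisfies \eqref{PellVal}.
\end{lemma}
The proof is given in Appendix~\ref{A:Pell}.

\subsection{Arbitrary direction}
For $\rho>0$ put
$$\nu_j=\frac12\Big(\frac{k_j}{\sqrt\rho}+\frac{\sqrt\rho}{k_j}\Big),\qquad
\nu_*=\begin{cases}1,&P(-\rho)\geqslant0,\\ \min\{\nu_j\mid e_j\in\Real\},&P(-\rho)<0,\end{cases}$$
and
$$\Phi(b)=\sum_{j=1}^{2g}h_b(\nu_j)-2h_b(\nu_*).$$

\begin{theo}\label{T:Dir}
For every admissible $P$ and every $\rho>0$,
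\begin{subequations}
\begin{align}
\max_{\M_P}|\phi_x+\delta\rho\,\phi_t|&=4\sqrt\rho\,\sum_{j=1}^{2g}\nu_j,\label{DirA}\\
\max_{\M_P}|\phi_x-\delta\rho\,\phi_t|&=4\sqrt\rho\,\max_{0\leqslant b\leqslant1}\Phi(b).\label{DirB}
\end{align}
\end{subequations}
\end{theo}
\begin{proof}
Owing to the symmetry $\alpha\mapsto-\alpha$, the absolute values can be dropped. The maxima of $\phi_x$ and $\delta\phi_t$ are
attained at symmetric points. By \eqref{SymVal}, both are attained at $\kappa_j=k_j$, which proves \eqref{DirA}.

The number $\nu_*$ is the minimum of $\frac12(k/\sqrt\rho+\sqrt\rho/k)$ over the $k>0$ with $P(-k^2)\geqslant0$. So both sides of
\eqref{DirB} are continuous in $\rho$, and we may assume $|e_j|\neq\rho$ for all $j$. The substitution
$\gamma\mapsto\rho^{-g}\gamma(\rho z)$, $\alpha\mapsto\rho^{1/2-g}\alpha(\rho z)$ reduces the problem to $\rho=1$. Then no $\nu_j$
lies in $[0,1]$, and $P(-1)=\prod(k_j^2-1)\neq0$. We have to show that
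$$J=\tfrac14(\phi_x-\delta\phi_t)=\tfrac12(a_1-\delta a_g/r)$$
has the maximum $\max\Phi$. If $P(-1)<0$, let $e_{j_*}$ be a real root with $\nu_{j_*}=\nu_*$.

(I) \emph{Critical points.} Put $\xi=-\delta\gamma(0)/r$, so that $|\xi|=1$. At a maximum of $J$ we have $D_wJ=0$, which by
\eqref{Hess} means
$$(w-\bar\xi)\gamma(w)=(w-\xi)\gamma^*(w).$$
If $\xi=\pm1$, the point is symmetric. Otherwise $\gamma=(z-\xi)R$ with a real polynomial $R$, and $R(0)=\delta r$. Then
$(R,\alpha)$ solves \eqref{Pell}, where $b\in(0,1)$ is defined by $\ReN\xi=1-2b^2$. Conversely, each solution of \eqref{Pell}
gives a point $((z-\xi)R,\alpha)$ of $\M_P$.

(II) \emph{Values at symmetric points.} We use \eqref{SymVal} and \eqref{hEnds}. Let $\prod\kappa_j<0$, and write
$\kappa_j=\eta_jk_j$. Then $J=\sum\eta_jh_1(\nu_j)$. Some real root has $\eta_j=-1$, and $\nu_j\geqslant\nu_*$ for every real root.
Hence $J\leqslant\Phi(1)$. If $P(-1)<0$, equality holds when $\eta_{j_*}$ is the only negative sign.

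Let $\prod\kappa_j>0$, and write $\kappa_j=\eta_j\sgn(|k_j|-1)k_j$. Then $J=\sum\eta_jh_0(\nu_j)$, and the condition
$\prod\kappa_j>0$ reads $\prod\eta_j=\sgn P(-1)$. The best choice is to take all signs positive if $P(-1)>0$, and only $\eta_{j_*}$
negative if $P(-1)<0$. Since $h_0(1)=0$, the largest value is $\Phi(0)$ in both cases.

(III) \emph{Values at solutions of \eqref{Pell}.} By Lemma~\ref{L:Pell},
\begin{equation}\label{Defect}
\Phi(b)-J=\sum_j(1-\eta_j)\psi_j+h_b(1)\sum_j\omega_j-2h_b(\nu_*).
\end{equation}
If $P(-1)>0$, the number of negative signs is even, and \eqref{Abel} gives $\sum\eta_j\omega_j\in2+4\Integer$. Hence
$\sum\omega_j\geqslant2$. Since $\nu_*=1$ and $\psi_j\geqslant0$, the expression \eqref{Defect} is non-negative.

If $P(-1)<0$, the number of negative signs is odd, so $\eta_i=-1$ for some real root $e_i$. Now \eqref{Abel} gives
$\sum\eta_j\omega_j\in4\Integer$. As $0<\omega_i<1$, it follows that $\sum_{j\ne i}\omega_j\geqslant\omega_i$. Thus, \eqref{Defect} is at least
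$$2\psi_i+2h_b(1)\omega_i-2h_b(\nu_*)=2h_b(\nu_i)-2h_b(\nu_*)\geqslant0 .$$
Together with (I) and (II), this proves $\max J\leqslant\max\Phi$.

(IV) \emph{Attainment.} By Lemma~\ref{L:h},
\begin{equation}\label{dPhi}
\Phi'(b)=bK'\Big(\sum_j\omega_b(\nu_j)-2\omega_b(\nu_*)\Big).
\end{equation}
Let $b$ maximize $\Phi$. If $b=0$, or if $b=1$ and $P(-1)<0$, then $\Phi(b)$ is a value of $J$ by (II).
If $P(-1)>0$, then $b\ne1$. Indeed, $\omega_b(\nu_j)\to0$ as the slit shrinks to the point $1$, while $\omega_b(\nu_*)=1$, so that
$\Phi'<0$ near $1$.

In the remaining case $0<b<1$ and $\sum\omega_j=2\omega_b(\nu_*)$. Take all $\eta_j=1$ if $P(-1)>0$, and take only
$\eta_{j_*}=-1$ if $P(-1)<0$. In both cases $\sum\eta_j(1-\omega_j)=2g-2$, and \eqref{Abel} holds. Lemma~\ref{L:Pell} and (I) give
a point of $\M_P$, and \eqref{Defect} vanishes at this point.
\end{proof}

Since $\phi_X=\frac14(\phi_x+\phi_t)$ and $\phi_T=\frac14(\phi_x-\phi_t)$, the case $\rho=1$ gives the following.

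\begin{cor}\label{C:Lab}
Let $\rho=1$. If $g$ is odd, then
$$\max_{\M_P}|\phi_X|=\sum_j\nu_j,\qquad \max_{\M_P}|\phi_T|=\max_{0\leqslant b\leqslant1}\Phi(b).$$
If $g$ is even, the same holds with $X$ and $T$ interchanged.
\end{cor}

The symmetry \eqref{Flip} also interchanges $X$ and $T$, which covers the case $r<0$.

\begin{rem}
The values of $(\phi_x,\phi_t)$ on $\M_{P,\varepsilon}$ form a convex set, being a linear image of $\mathcal C_\varepsilon$.
Theorem~\ref{T:Dir} gives the support function of the convex hull of the union of these sets. If $m=0$, it therefore determines
the set of all values of the gradient. This applies to all curves without negative roots, and to all perfect squares $P$, which
correspond to multi-soliton solutions. We do not determine the support function of a separate component when $m>0$,
beyond what is given by Theorem~\ref{T:Range}.
\end{rem}

\section{Finite-gap solutions in genus $1$}

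The polynomial $P=z^2+\lambda_2z+r^2$ is admissible for $\lambda_2>-2r$. Theorems~\ref{T:Comp}, \ref{T:Orb} and \ref{T:Range}
reproduce the phase portrait of the pendulum.
\begin{itemize}
\item If $|\lambda_2|<2r$, then $\M_P$ is a circle.
\item If $\lambda_2=2r$, then $m=0$, $\mu=1$, $l=0$. The level set is connected, and consists of two lines
(the kink and the anti-kink) and one non-reduced point.
\item If $\lambda_2>2r$, there are two circles. On them $2|k_1-k_2|\leqslant\varepsilon_1\phi_x\leqslant2(k_1+k_2)$.
\end{itemize}
By \eqref{dPhi}, $\Phi'\leqslant0$ in all three cases. The right side of \eqref{DirB} is
$4\sqrt\rho\,\Phi(0)=2(k_1+k_2)|1-\rho/r|$, in agreement with $\phi_t=\phi_x/r$.

\section{Finite-gap solutions in genus $2$}

\subsection{Tori over a singular curve}
Let $P=(z+9)(z+4)^2(z+1)$. Here $m=2$, $\mu=1$, $l=2$, $c_1=3$, $c_2=2$. The level set has four components.
The types $\pm(1,1)$ are two-dimensional tori, although the curve is singular. The types $\pm(1,-1)$ are circles of non-reduced
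points with $d=z+4$. By Theorem~\ref{T:Range}, $\phi_x$ ranges over $[-4,16]$ on the component of type $(1,1)$, and over $[4,8]$
on the component of type $(1,-1)$. The right side of \eqref{Wright} is $16$ for both.

\subsection{Two kinks and the breather}
Let $\rho=1$. In genus two, \eqref{Pell} forces $R=z-r$, and $J=\alpha(r)/(2r)$. Hence every solution of \eqref{Pell} has
$|J|=\frac12\sqrt{P(r)/r^3}$.

Take $P=(z+k^2)^2(z+k^{-2})^2$, where $k>1$ (two kinks), or $|k|=1$, $k\neq1$, $\ReN k>0$ (a breather).
All $\nu_j$ equal $\nu=\frac12(k+k^{-1})$, and $\Phi'$ has the sign of $2\omega_b(\nu)-1$. The function $\omega_b(\nu)$ is
non-increasing in $b$. As $b\to0$, it tends to $1$ if $\nu<1$, and to $\frac2\pi\arcsin(1/\nu)$ if $\nu>1$. So the maximum of
$\Phi$ is interior exactly when $\nu<\sqrt2$, and Corollary~\ref{C:Lab} gives
$$\max|\phi_T|=4\nu,\qquad
\max|\phi_X|=\begin{cases}2\nu^2,&\nu\leqslant\sqrt2,\\ 4\sqrt{\nu^2-1},&\nu\geqslant\sqrt2.\end{cases}$$
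For $\nu>1$ these values can be checked on the classical solutions
$$4\arctan\frac{\sinh\nu VT}{V\cosh\nu X},\qquad 4\arctan\frac{V\sinh\nu X}{\cosh\nu VT},\qquad V=\sqrt{1-\nu^{-2}}.$$
The first attains the bound for $\phi_T$ at the origin, and the second attains the bound for $\phi_X$ on the line $T=0$.

\appendix

\section{Proof of Lemma~\ref{L:Pell}}\label{A:Pell}

\textbf{Uniformization.} Let $S=(z-1)^2+4b^2z$, and put
$$k=\dn\zeta-\imath b'\sn\zeta,\qquad z=-k^2,\qquad v=2b'\cn\zeta .$$
Then $k+k^{-1}=2\dn\zeta$ and $zv^2=-S$. The functions $z$, $v$ are elliptic for the lattice $\Gamma$ generated by $4K$ and
$2K+2\imath K'$. Modulo $\Gamma$, the function $z$ has a double pole at $\imath K'$ and a double zero at $2K+\imath K'$, and $v$ has
simple poles at these two points. The involution $\zeta\mapsto2\imath K'-\zeta$ acts as $(z,v)\mapsto(z,-v)$, and
$\zeta\mapsto-\bar\zeta$ acts as complex conjugation. On the line $\zeta=\imath K'+\tau$, $\tau\in\Real$, we have
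\begin{equation}\label{Line}
z=\frac{1+\cn\tau}{1-\cn\tau},\qquad \frac1v=\frac{\imath\sn\tau}{2\dn\tau}.
\end{equation}
Therefore, the strip $|\ImN\zeta|<K'$ modulo $4K$ covers $\Complex\setminus[0,\infty)$ twice. In this strip $\ReN k>0$, because $k(0)=1$.

The two points of the strip over $e_j$ have the form $\zeta$, $2K-\zeta$, and $\dn\zeta=\nu_j$. They are not real, since
$\nu_j\notin[b,1]$. So a choice of a point $\zeta_j$ over $e_j$ amounts to a choice of $\eta_j=\sgn\ImN\zeta_j$, and
\begin{equation}\label{ImZeta}
\ImN\zeta_j=\eta_j(1-\omega_j)K'.
\end{equation}
Suppose that the pairs $(e_j,\eta_j)$ are invariant under conjugation. The non-real roots then contribute $0$ to
$\sum\ReN\zeta_j$ modulo $4K$. The segment $(0,\imath K')$ is mapped onto $k>1$, and $k(-\zeta)=k(\zeta+2K)=1/k(\zeta)$. Hence a real
root contributes $0$ if $\eta_j(k_j-1)>0$, and $2K$ otherwise. Since $P(-1)=\prod(k_j^2-1)$, we get
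\begin{equation}\label{ReZeta}
\sum_j\ReN\zeta_j\in4K\Integer\quad\Longleftrightarrow\quad\prod_j\eta_j=\sgn P(-1).
\end{equation}

\medskip
\textbf{Abel's theorem.} Leave aside for the moment the condition on $R(0)$. Let $SR^2+z\alpha^2=P$, so that $R(0)=\pm r$.
The function $f=vR-\alpha$ has a pole of order $2g-1$ at $\imath K'$, and a simple pole at $2K+\imath K'$. Its norm is
$\alpha^2-v^2R^2=P/z$. So its $2g$ zeros $\zeta_j$ lie over the $e_j$, and they are invariant under conjugation.
By Abel's theorem, $\sum\zeta_j\equiv2K+2g\imath K'$ modulo $\Gamma$. Equivalently, for some integer $n$,
\begin{equation}\label{AbelN}
\sum_j\ImN\zeta_j=2nK',\qquad \sum_j\ReN\zeta_j\equiv2K(n-g+1)\pmod{4K}.
\end{equation}

Conversely, let points $\zeta_j$ over the $e_j$ be invariant under conjugation and satisfy \eqref{AbelN}. Then there is an
elliptic function $f$ with these zeros and the above poles. By the Riemann--Roch theorem it is a combination of $z^i$ and $vz^i$,
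$0\leqslant i<g$. We normalize it as $f=vR-\alpha$ with $R$ monic of degree $g-1$. The function $vR^*-\alpha^*$ has the same divisor,
so $R$ and $\alpha$ are real. The monic polynomial $SR^2+z\alpha^2$ has the zeros $e_j$, and so equals $P$.

By \eqref{ImZeta} and \eqref{ReZeta}, conditions \eqref{Abel} say exactly that \eqref{AbelN} holds with $n\equiv g-1\pmod2$.
It remains to prove that
\begin{equation}\label{Goal}
R(0)=(-1)^nr,\qquad a_1-\frac{a_g}{R(0)}=2\sum_j\eta_j\psi_j .
\end{equation}

\medskip
\textbf{Product formula.} Put
$$F(\tau)=\frac{vR-\alpha}{vR+\alpha}\bigg|_{\zeta=\imath K'+\tau},\qquad G(\tau)=F(\tau)F(\tau+2K).$$
The function $G$ has the periods $2K$, $2\imath K'$. Its divisor consists of the zeros $\zeta_j+\imath K'$ and the poles
$-\zeta_j+\imath K'$. Hence
\begin{equation}\label{GProd}
G(\tau)=\mathrm{const}\cdot e^{\chi\tau}\prod_j\frac{\Theta(\tau-\zeta_j)}{\Theta(\tau+\zeta_j)} .
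\end{equation}
Periodicity under $2K$ shows that $\chi$ is imaginary. Taking absolute values in the periodicity under $2\imath K'$, and using
\eqref{ThetaPer}, we find
$$\chi=-\frac{\pi\imath}{KK'}\sum_j\ImN\zeta_j=-\frac{2\pi\imath n}{K}.$$

In the strip $|\ImN\zeta|<K'$ the function $\log\Theta$ is single-valued and $2K$-periodic. So $\arg G$ changes by $-4\pi n$ over
$[0,2K]$. This is the change of $\arg F$ over its period $4K$. Since $F(-\tau)=1/F(\tau)$, the change of $\arg F$ over $[0,2K]$ is
$-2\pi n$. By \eqref{Line}, for $0<\tau\leqslant2K$ we have $F=W/\overline W$, where $W=R-\alpha/v$ and $|W|^2=P/S>0$. The argument of
$W$ tends to $0$ as $\tau\to0$, and $W=R(0)$ at $\tau=2K$. This proves the first formula of \eqref{Goal}.

Finally, \eqref{Line} gives $F(0)=F(2K)=1$, $F'(0)=-\imath a_1$, and $F'(2K)=\imath a_g/R(0)$. The logarithmic derivative of
\eqref{GProd} at $\tau=0$ is therefore
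$$-\imath\Big(a_1-\frac{a_g}{R(0)}\Big)=\chi-2\sum_jZ(\zeta_j).$$
Taking imaginary parts and applying \eqref{psiZ}, we obtain the second formula of \eqref{Goal}. \qed

\begin{thebibliography}{99}

\bibitem{Akh} N.\,I. Akhiezer, \emph{Elements of the theory of elliptic functions}, Amer. Math. Soc., 1990.

\bibitem{Ber} J. Bernatska, \emph{Exact quasi-periodic solutions to the sine(sinh)-Gordon equations: The method for computation
and analysis}, arXiv:2501.07862.

\bibitem{BT} M. Bertola, A. Tovbis, \emph{Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger
equation}, arXiv:1601.00875.

\bibitem{BEL} V.\,M. Buchstaber, V.\,Z. Enolski, D.\,V. Leykin, \emph{Multi-dimensional sigma-functions}, arXiv:1208.0990.

\bibitem{Che} I.\,V. Cherednik, \emph{Reality conditions in ``finite-zone'' integration}, Dokl. Akad. Nauk SSSR \textbf{252} (1980).

\bibitem{DN} B.\,A. Dubrovin, S.\,M. Natanzon, \emph{Real two-zone solutions of the sine-Gordon equation},
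Funktsional. Anal. i Prilozhen. \textbf{16}:1 (1982), 27--43.

\bibitem{EF} N.\,M. Ercolani, M.\,G. Forest, \emph{The geometry of real sine-Gordon wavetrains},
Comm. Math. Phys. \textbf{99} (1985), 1--49.

\bibitem{EFM} N. Ercolani, M.\,G. Forest, D.\,W. McLaughlin, \emph{Geometry of the modulational instability III. Homoclinic orbits
for the periodic sine-Gordon equation}, Physica D \textbf{43} (1990), 349--384.

\bibitem{Fit} Y. Fittouhi, \emph{Stratifications of the singular fibers of Mumford systems}, arXiv:1902.07994.

\bibitem{GN} P.\,G. Grinevich, S.\,P. Novikov, \emph{Topological phenomena in the real periodic sine-Gordon theory},
arXiv:math-ph/0303039.

\bibitem{HKS} L. Hauswirth, M. Kilian, M.\,U. Schmidt, \emph{Finite type minimal annuli in $\mathbb S^2\times\mathbb R$},
arXiv:1210.5606.

\bibitem{Izo} A. Izosimov, \emph{Singularities of integrable systems and algebraic curves}, arXiv:1509.08996.

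\bibitem{KPS} M. Knopf, R. Pe\~na Hoepner, M.\,U. Schmidt, \emph{Solutions of the sinh-Gordon equation of spectral genus two and
constrained Willmore tori I}, arXiv:1708.00887.

\bibitem{KK} V.\,A. Kozel, V.\,P. Kotlyarov, \emph{Almost periodic solutions of the equation $u_{tt}-u_{xx}+\sin u=0$},
Dokl. Akad. Nauk Ukrain. SSR Ser. A (1976).

\bibitem{Nak} A. Nakayashiki, \emph{On algebraic expressions of sigma functions for $(n,s)$ curves},
Asian J. Math. \textbf{14} (2010).

\bibitem{SF} C. Shi, B.-F. Feng, \emph{Soliton solutions on elliptic backgrounds via reductions of the KP-Toda hierarchy},
arXiv:2612.02722.

\bibitem{WW} E.\,T. Whittaker, G.\,N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{Wr} O.\,C. Wright III, \emph{Maximal densities of finite-gap solutions of the sine-Gordon equation}, arXiv:2607.03555.

\bibitem{Zar} Yu.\,G. Zarhin, \emph{Division by 2 on odd degree hyperelliptic curves and their jacobians}, arXiv:1809.03061.

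\end{thebibliography}

\end{document}
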